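\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eqdef}{\triangleq}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\begin{frontmatter}
\title{A Short Proof of the Generalized Packing-Covering Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elimelech, Firer, and Schwartz conjectured that, at every order, the generalized packing radius of a linear code is at most its generalized covering radius. Yu and Schwartz established this for order two, for rates up to $3/5$, and for long codes whose rate is bounded away from $1$. Alfarano, Marino, Neri, and Trombetti then settled the remaining cases with the aid of a computer.

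We give a short, self-contained proof of the whole conjecture, with no computer verification and no asymptotic analysis. All orders above two, over all fields, are handled by one induction on the radius. The main tool is a Hamming-type bound on generalized weights whose dependence on the order is linear rather than exponential.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Throughout, $\F_q$ is the field with $q$ elements, and an $[n,k]_q$ code is a $k$-dimensional subspace $\cC\subseteq\F_q^n$. The $j$-th column of a matrix $A$ is written $A_{|j}$. The support of $A$ is the set of indices of its non-zero columns, and the weight $\wt(A)$ is their number. Vectors are regarded as matrices with one row. We write $\cC^t$ for the set of $t\times n$ matrices all of whose rows belong to $\cC$.

For $1\leq t\leq k$, the $t$-th generalized Hamming weight~\cite{Wei91} and the $t$-th generalized covering radius~\cite{EFS21} of $\cC$ are
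\[
d_t(\cC)\eqdef\min_{\substack{C\in\cC^t\\ \rank C=t}}\wt(C),
\qquad
R_t(\cC)\eqdef\max_{V\in\F_q^{t\times n}}\ \min_{C\in\cC^t}\wt(V-C).
\]
Thus $d_t(\cC)$ is the least number of coordinates that support a $t$-dimensional subcode. The $t$-th generalized packing radius is
\[
\delta_t(\cC)\eqdef\left\lfloor\frac{d_t(\cC)-1}{2}\right\rfloor.
\]
For $t=1$ these are the usual minimum distance, covering radius, and packing radius. The conjecture of~\cite{EFS21} states that $\delta_t(\cC)\leq R_t(\cC)$, or equivalently
\begin{equation}
\label{eq:conj}
d_t(\cC)\leq 2R_t(\cC)+2,
\end{equation}
whenever $1\leq t\leq\min\{k,n-k\}$.

Yu and Schwartz~\cite{YS26} proved~\eqref{eq:conj} in three settings: for $t=2$, for $k/n\leq 3/5$, and for $k/n\leq\alpha<1$ once $n$ exceeds a threshold $N_\alpha$. The second uses a case analysis that ends in a numerical inspection, and the third uses entropy estimates. Essayag and Zabokritskiy~\cite{EZ26} added the cases $n-k\leq 14$ and $q\geq R_t(\cC)$. Building on both papers, Alfarano, Marino, Neri, and Trombetti~\cite{AMNT26} gave the first proof of the full conjecture. They treat $t\geq 32$ and $3\leq t\leq 31$ separately, subdivide each range further, and exclude a finite set of leftover parameters by computer.

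Our contribution is a proof of the full conjecture that can be checked by hand and assumes none of these results. For $t\geq 3$ we show, by induction on $r\geq t$, that if $d_t(\cC)\geq 2r+3$ then balls of radius $r$ are too small to cover the space. If the code is short, we delete two coordinates and use the induction hypothesis. If it is long, we apply a Hamming-type bound once, at radius $\lceil r/t\rceil$.

Several ingredients come from earlier work. The proof for $t=2$ is a shortened form of the one in~\cite{YS26}. Deleting two coordinates corresponds to a recursion for ball volumes in the proof of~\cite[Lemma~9]{YS26}. The length bound in our induction base is a case of the averaging bounds in~\cite[Section~3.2]{AMNT26} (see also~\cite{TV95}). Hamming-type bounds on generalized weights go back at least to~\cite{CLZ94}. The one closest to ours is~\cite[Lemma~13]{YS26}, which is applied repeatedly, with puncturing between applications, in~\cite{AMNT26}. What is new, as far as we know, is Theorem~\ref{th:hamming}, which replaces the factor $q^{t-1}$ in that lemma by $qt/2$, and the induction that this improvement makes possible.

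Section~\ref{sec:prelim} collects a few standard facts, and Section~\ref{sec:t2} deals with $t=2$. The Hamming-type bound is proved in Section~\ref{sec:hamming}, and the conjecture is deduced in Section~\ref{sec:all}.

\section{Preliminaries}
\label{sec:prelim}

Once the order $t$ is fixed, we put $Q\eqdef q^t$. The number of $t\times n$ matrices of weight at most $r\leq n$ is
\begin{equation}
\label{eq:vol}
\cV_Q(n,r)\eqdef\sum_{i=0}^r\binom{n}{i}(Q-1)^i\leq\binom{n}{r}Q^r,
\end{equation}
where the inequality holds because each such matrix vanishes outside some set of $r$ columns. The $Q^k$ balls of radius $R_t(\cC)$ around the elements of $\cC^t$ cover all $Q^n$ matrices. This gives the ball-covering bound of~\cite{EFS21},
\begin{equation}
\label{eq:cover}
\cV_Q(n,R_t(\cC))\geq Q^{n-k}.
\end{equation}
If $t\leq n-k$, we may choose $V$ with $t$ rows that are linearly independent modulo $\cC$. Then $V-C$ has rank $t$ for every $C\in\cC^t$, and hence
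\begin{equation}
\label{eq:Rt}
R_t(\cC)\geq t.
\end{equation}

We also need the effect of puncturing on generalized weights, together with the generalized Singleton bound of~\cite{Wei91}.

\begin{lemma}
\label{lem:puncture}
Let $\cC$ be an $[n,k]_q$ code.
\begin{enumerate}
\item[(i)] Let $U$ be a set of coordinates, and let $\nu$ be the dimension of the space of codewords supported in $U$. Deleting $U$ gives an $[n-|U|,k-\nu]_q$ code $\cC'$ with $d_i(\cC')\geq d_{\nu+i}(\cC)-|U|$ for all $1\leq i\leq k-\nu$.
\item[(ii)] Let $1\leq t\leq k$. Then $d_t(\cC)\leq n-k+t$, and for every integer $0\leq c\leq d_t(\cC)-t$ there is an $[n-c,k]_q$ code $\cC'$ with $d_t(\cC')\geq d_t(\cC)-c$.
\end{enumerate}
\end{lemma}

\begin{proof}
The deletion map has a kernel of dimension $\nu$. An $i$-dimensional subcode of $\cC'$ therefore has a preimage of dimension $\nu+i$, whose support has at most $|U|$ additional coordinates. This proves (i).

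For (ii), take $U$ disjoint from an information set, so that $\nu=0$. If $|U|=n-k$, then $\cC'=\F_q^k$ and $d_t(\cC')=t$, so (i) gives $d_t(\cC)\leq n-k+t$. In particular $c\leq n-k$, and we may also apply (i) with $|U|=c$.
\end{proof}

\section{Order $t=2$}
\label{sec:t2}

The second order has a direct proof. We follow~\cite[Theorem~5]{YS26}, but a suitable ordering of the columns removes the need for the two lemmas used there.

\begin{theorem}
\label{th:t2}
Let $\cC$ be an $[n,k]_q$ code with $k\geq 2$. Then $d_2(\cC)\leq 2R_2(\cC)+2$.
\end{theorem}

\begin{proof}
Write $d=d_2(\cC)$ and $r=R_2(\cC)$, and suppose that $d\geq 2r+3$. Take $C\in\cC^2$ of rank $2$ and weight $d$. Permute the coordinates so that the non-zero columns of $C$ occupy positions $1,\dots,d$, with proportional columns in consecutive positions. Let $X$ be obtained from $C$ by setting its even-numbered columns to zero. Choose $Y\in\cC^2$ with $\wt(X-Y)\leq r$, and put $Z\eqdef C-Y\in\cC^2$.

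Both $Y=X-(X-Y)$ and $Z=(C-X)+(X-Y)$ have weight at most $\lceil d/2\rceil+r<d$, so both have rank at most $1$. Their sum has rank $2$, so their column spaces are distinct one-dimensional subspaces $L_Y$ and $L_Z$. The non-zero columns of $C$ lying in $L_Y$ and in $L_Z$ form two disjoint runs, of lengths $a$ and $b$, say.

Suppose $j\leq d$ and $X_{|j}=Y_{|j}$. If $j$ is odd, then $C_{|j}=Y_{|j}\in L_Y$. If $j$ is even, then $Y_{|j}=0$ and $C_{|j}=Z_{|j}\in L_Z$. The number of such $j$ is thus at most $\frac{a+1}{2}+\frac{b+1}{2}\leq\frac d2+1$. Hence $\wt(X-Y)\geq\frac d2-1>r$, a contradiction.
\end{proof}

\section{A Hamming-Type Bound}
\label{sec:hamming}

The classical Hamming bound rests on the fact that, when $d_1(\cC)>2w$, a coset of $\cC$ contains at most one vector of weight $w$. We look for a substitute when $d_t(\cC)>(t+1)w$. Lemma~\ref{lem:coset} provides one under an extra assumption on the lower weights, and Theorem~\ref{th:hamming} removes that assumption by puncturing.

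\begin{lemma}
\label{lem:coset}
Let $\cC$ be an $[n,k]_q$ code, and let $1\leq t\leq k$ and $w\geq 1$ be integers. Assume that $d_t(\cC)>(t+1)w$, and that $d_i(\cC)>iw$ for all $1\leq i\leq t$. Then each coset of $\cC$ contains at most $qt/2$ vectors of weight $w$.
\end{lemma}

\begin{proof}
Let $\cX$ be the set of vectors of weight $w$ in some coset. The differences of any $i+1$ affinely independent vectors of $\cX$ span an $i$-dimensional subcode, supported in the union of their supports. Since $d_t(\cC)>(t+1)w$, an affinely independent subset of $\cX$ has at most $t$ elements.

We claim that every minimal affinely dependent subset of $\cX$ has exactly three elements. Suppose one has $\ell\geq 4$ elements, and note that $\ell-1\leq t$. By minimality, these $\ell$ vectors satisfy a linear relation with no zero coefficient. Each coordinate in the union of their supports therefore lies in at least two of the supports. It follows that
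\[
d_{\ell-2}(\cC)\leq\frac{\ell w}{2}\leq(\ell-2)w,
\]
contrary to our assumption.

Let $\cA$ be a maximal affinely independent subset of $\cX$. By the claim, every point of $\cX\setminus\cA$ lies on an affine line through two points of $\cA$. Consider the lines that arise in this way. No two of them meet in a point of $\cA$. Otherwise, each would contain two further points of $\cX$, giving four coplanar points with no three collinear, which the claim forbids. Hence there are at most $|\cA|/2$ such lines, each with $q-2$ points outside $\cA$, and
\[
|\cX|\leq|\cA|+(q-2)\frac{|\cA|}{2}\leq\frac{qt}{2}.\qedhere
\]
\end{proof}

\begin{theorem}
\label{th:hamming}
Let $\cC$ be an $[n,k]_q$ code, and let $1\leq t\leq k$ and $w\geq 1$ be integers. If $d_t(\cC)>(t+1)w$, then
\[
\binom{n}{w}(q-1)^w\leq\frac{qt}{2}\,q^{n-k}.
\]
\end{theorem}

\begin{proof}
Set $d_0(\cC)\eqdef 0$, and let $\nu$ be the largest integer in $\{0,\dots,t\}$ with $d_\nu(\cC)\leq\nu w$. Then $\tau\eqdef t-\nu\geq 1$. Choose a set $U$ of exactly $\nu w$ coordinates that supports a $\nu$-dimensional subcode. By the maximality of $\nu$, it supports no larger subcode.

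By Lemma~\ref{lem:puncture}(i), deleting $U$ gives an $[n-\nu w,k-\nu]_q$ code $\cC'$ with $d_\tau(\cC')>(\tau+1)w$. The maximality of $\nu$ also gives $d_i(\cC')>iw$ for all $1\leq i\leq\tau$. Applying Lemma~\ref{lem:coset} to each coset of $\cC'$, we obtain
\begin{equation}
\label{eq:punctured}
\binom{n-\nu w}{w}(q-1)^w\leq\frac{q\tau}{2}\,q^{n-k-\nu(w-1)}.
\end{equation}
It remains to restore the deleted coordinates. We have
\[
\frac{\binom{n}{w}}{\binom{n-\nu w}{w}}
=\prod_{i=0}^{w-1}\left(1+\frac{\nu w}{n-\nu w-i}\right)
\overset{(a)}{\leq}\left(1+\frac{\nu}{\tau}\right)^w
\overset{(b)}{\leq}\frac{t}{\tau}\,q^{\nu(w-1)}.
\]
Here $(a)$ holds because $n\geq d_t(\cC)>(t+1)w$, so that $n-\nu w-i>\tau w$, and $(b)$ holds because $1+\nu/\tau=t/\tau\leq q^\nu$. Multiplying by~\eqref{eq:punctured} finishes the proof.
\end{proof}

\section{All Orders}
\label{sec:all}

We now compare the generalized weight with the volume of a ball. Lemma~\ref{lem:base} is the base of the induction, and Lemma~\ref{lem:factorial} is a numerical inequality used in the induction step. The induction itself is Theorem~\ref{th:volume}, from which the conjecture follows at once.

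\begin{lemma}
\label{lem:base}
Let $\cC$ be an $[n,k]_q$ code, and let $1\leq t\leq k$. If $d_t(\cC)\geq 2t+3$, then $\cV_Q(n,t)<Q^{n-k}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:puncture}(ii), we have $a\eqdef n-k-t\geq 3$, and there is an $[n-t,k]_q$ code $\cC'$ with $d_t(\cC')\geq t+3$. A parity-check matrix of $\cC'$ has $n-t$ columns in $\F_q^a$. A two-dimensional subspace of $\F_q^a$ contains at most $t+1$ of them, counted with multiplicity, since $t+2$ such columns would support a $t$-dimensional subcode. Each column lies in at least a fraction $(q^2-1)/(q^a-1)$ of these subspaces. By averaging,
\[
n-t\leq(t+1)\frac{q^a-1}{q^2-1}\leq(t+1)\frac{q^a-1}{3}.
\]
Since $q^a\geq 8$, this gives
\[
n-\frac{t-1}{2}\leq(t+1)\left(\frac{q^a}{3}+\frac16\right)\leq\frac{17}{48}(t+1)q^a<\frac{t+1}{e}\,q^a.
\]
Now $(t+1)^t/t!=\prod_{j=1}^t(1+1/j)^j<e^t$, so the AM-GM inequality yields
\[
\binom{n}{t}\leq\frac{1}{t!}\left(n-\frac{t-1}{2}\right)^t<q^{at}=Q^{n-k-t}.
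\]
The claim follows from~\eqref{eq:vol}.
\end{proof}

\begin{lemma}
\label{lem:factorial}
Let $r>t\geq 3$ be integers, and set $w\eqdef\lceil r/t\rceil$ and $K\eqdef t\,2^{w-2}w!$. For every real $x\geq(1-2^{-t})r$,
\[
r!\,x^{tw-r}>\frac98K^t.
\]
\end{lemma}

\begin{proof}
The left side is the product of the $tw$ factors $1,2,\dots,r,x,\dots,x$. Split them, in this order, into $w\geq 2$ groups of size $t$. The first group has product $t!\geq\frac34 2^t$. Because $r\geq(w-1)t+1$, each factor in the $i$-th group is at least $(1-2^{-t})((i-1)t+1)$.

For $i=2$ this is at least $t+\frac12$, so the second group has product at least $t^t(1+\frac{1}{2t})^t>\frac32t^t$. For $i\geq 3$ it is at least $\frac78(3i-2)\geq 2i$. The whole product therefore exceeds
\[
\frac98\left(2t\prod_{i=3}^w(2i)\right)^t=\frac98K^t.\qedhere
\]
\end{proof}

In the induction step we use Theorem~\ref{th:hamming} with $w=\lceil r/t\rceil$. The reason for this choice is that $\binom{n}{w}^t$ has about the same degree in $n$ as $\cV_Q(n,r)$. The length and the redundancy then drop out of the comparison, and only Lemma~\ref{lem:factorial} is left.

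\begin{theorem}
\label{th:volume}
Let $\cC$ be an $[n,k]_q$ code, let $3\leq t\leq k$, and let $r\geq t$ be an integer. If $d_t(\cC)\geq 2r+3$, then
\[
\cV_Q(n,r)<Q^{n-k}.
\]
\end{theorem}

\begin{proof}
We fix $q$ and $t$, and use induction on $r$. The base $r=t$ is Lemma~\ref{lem:base}. Let $r>t$.

\textbf{Case 1:} $n\leq Qr+1$. By Lemma~\ref{lem:puncture}(ii), there is an $[n-2,k]_q$ code $\cC'$ with $d_t(\cC')\geq 2(r-1)+3$. The induction hypothesis gives $\cV_Q(n-2,r-1)<Q^{n-k-2}$. Sorting matrices by the weight of their first $n-2$ columns, we find
\begin{align*}
\cV_Q(n,r)-Q^2\cV_Q(n-2,r-1)
&=\binom{n-2}{r}(Q-1)^r-\binom{n-2}{r-1}(Q-1)^{r+1}\\
&=\binom{n-2}{r-1}(Q-1)^r\,\frac{n-1-Qr}{r}\leq 0.
\end{align*}
Hence $\cV_Q(n,r)<Q^{n-k}$.

\textbf{Case 2:} $n>Qr+1$. Let $w$ and $K$ be as in Lemma~\ref{lem:factorial}, and define
\[
c\eqdef 2r+2-(t+1)w,\qquad x\eqdef\frac{n-r-1}{Q}.
\]
From $r\geq(w-1)t+1$ we get $c\geq(w-2)(t-1)+2>0$, and clearly $c\leq d_t(\cC)-t$. By Lemma~\ref{lem:puncture}(ii), there is an $[n-c,k]_q$ code $\cC'$ with $d_t(\cC')>(t+1)w$. Since $tw\geq r$, we have $n-c-w+1\geq n-r-1=Qx$. Theorem~\ref{th:hamming}, applied to $\cC'$, now gives
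\[
\frac{(Qx)^w}{w!}\leq\binom{n-c}{w}
\leq\frac{t\,q^{n-k-c+1}}{2(q-1)^w}
=\frac{t}{2q}\left(\frac{q}{q-1}\right)^wQ^wq^{n-k-2r}.
\]
Using $q\geq 2$, we conclude that $x^w\leq Kq^{n-k-2r}$, that is,
\begin{equation}
\label{eq:x}
x^{tw}\leq K^tQ^{n-k-2r}.
\end{equation}

Next we bound the volume of the ball in terms of $x$:
\[
\cV_Q(n,r)
\overset{(a)}{\leq}\frac98\binom{n}{r}(Q-1)^r
\overset{(b)}{\leq}\frac98\cdot\frac{\bigl((Q-1)(n-1)\bigr)^r}{r!}
\overset{(c)}{\leq}\frac98\cdot\frac{Q^{2r}x^r}{r!}.
\]
For $(a)$, the ratio of term $i-1$ to term $i$ in~\eqref{eq:vol} is $\frac{i}{(n-i+1)(Q-1)}\leq\frac{1}{(Q-1)^2}\leq\frac19$, and we sum a geometric series. Step $(b)$ uses $r\geq 3$ and $n(n-2)\leq(n-1)^2$. Step $(c)$ is the inequality $(Q-1)(n-1)\leq Q(n-1-r)$, which is equivalent to $n\geq Qr+1$.

Combining this with~\eqref{eq:x}, we arrive at
\[
\cV_Q(n,r)\leq\frac98\cdot\frac{K^t}{r!\,x^{tw-r}}\,Q^{n-k}<Q^{n-k}.
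\]
The last inequality is Lemma~\ref{lem:factorial}, which applies because $x>(1-1/Q)r\geq(1-2^{-t})r$.
\end{proof}

\begin{theorem}
\label{th:main}
Let $\cC$ be an $[n,k]_q$ code. For every $1\leq t\leq\min\{k,n-k\}$ we have $d_t(\cC)\leq 2R_t(\cC)+2$, that is,
\[
\delta_t(\cC)\leq R_t(\cC).
\]
\end{theorem}

\begin{proof}
Write $r=R_t(\cC)$, and suppose that $d_t(\cC)\geq 2r+3$. If $t=1$, any vector of weight $r+1$ is at distance more than $r$ from every codeword, which is impossible. The case $t=2$ is excluded by Theorem~\ref{th:t2}. If $t\geq 3$, then $r\geq t$ by~\eqref{eq:Rt}, and Theorem~\ref{th:volume} contradicts the ball-covering bound~\eqref{eq:cover}.
\end{proof}

Theorem~\ref{th:main} is the main theorem of~\cite{AMNT26}. It contains both the rate-$3/5$ theorem and the asymptotic theorem of~\cite{YS26}, the latter with $N_\alpha=1$ for every $\alpha$.

\end{document}
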